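\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Zero-temperature selection of the Palmer-Chalker state in an orbital superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosons in the $s$ and $p$ orbitals of a face-centered cubic optical lattice were proposed by Chen as a simulator of the Palmer-Chalker state. In that proposal the zero-point energy leaves this state degenerate with a collinear antiferromagnet, and the choice between them rests on a thermal argument. We settle the choice at zero temperature. For the dilute gas in the thermodynamic limit, with weak or strong on-site repulsion, we prove that the local order of the ground state is fixed by the sign of one Brillouin-zone integral. This integral does not depend on the interaction. To leading order in the second-neighbor hoppings, the order is Palmer-Chalker for $-0.66<t_{ss\sigma}/t_{pp\sigma}<-0.18$ and collinear outside this window. Within Bogoliubov theory we also find that two of the three gapless modes acquire a gap, and that thermal phonons favor the collinear state, contrary to the earlier conclusion.
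\end{abstract}

\maketitle

\section{Introduction}

A frustrated system can have many classical ground states that no symmetry relates. Fluctuations may then pick one of them, an effect known as order by disorder~\cite{Villain,Henley}. The Palmer-Chalker (PC) state is a noncollinear four-sublattice order, first found in the pyrochlore antiferromagnet with dipolar interactions~\cite{PC}. It is natural to ask whether fluctuations alone can produce it in a system with only contact interactions.

Condensates in the higher bands of optical lattices~\cite{Wirth} are candidates, and order by disorder has been predicted in several of them~\cite{Cai,Chern,Lieu}. Chen~\cite{Chen} studied bosons in a face-centered cubic (FCC) lattice of $s$ and $p$ orbitals, whose band has four minima. Numerical minimization gave a continuous family of classical ground states. A long-wavelength Bogoliubov calculation at weak coupling reduced it to two states of equal zero-point energy, the PC state and a collinear antiferromagnet (CAFM). The PC state was then argued to win thermally once the band minima are anisotropic. Which state has the lower energy remained open.

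This paper answers that question. The degeneracy is lifted by two-body scattering through the whole Brillouin zone, which a long-wavelength expansion does not capture. We obtain an exact criterion, valid for weak and strong repulsion, and evaluate it. The PC state is the ground state in a window of hopping ratios around the \emph{isotropic} point. Outside the window the CAFM state wins.

Selecting a multi-valley condensate by its two-body $T$ matrix is a standard method for magnets near saturation~\cite{Batyev,Nikuni,Kamiya}. For the Bose-Hubbard gas with a single band minimum, the resulting energy has been established rigorously~\cite{MNW}. That theorem does not cover the present model, so we prove the version we need.

Section~\ref{sec:sp} sets up the band problem. Section~\ref{sec:mp} solves the classical problem, states the theorem on the quantum ground state, and treats the excitations. Section~\ref{sec:sum} discusses the scope of the result. The appendices contain the proof.

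\section{Single-Particle Physics}
\label{sec:sp}

The even sites of $\mathbb Z^3$ carry an $s$ orbital and the odd sites carry $p_x,p_y,p_z$. Write $t=t_{sp\sigma}>0$, $t_s=t_{ss\sigma}$, $t_p=t_{pp\sigma}$, $s_\mu=\sin k_\mu$ and $c_\mu=\cos k_\mu$. With equal on-site energies, as in Ref.~\cite{Chen}, the Bloch matrix is
\begin{equation}
\mathcal H_{ss}=4t_s\sum_{\mu<\nu}c_\mu c_\nu,\quad
\mathcal H_{s\mu}=2it s_\mu,\quad
\mathcal H_{\mu\mu}=2t_pc_\mu\sum_{\nu\ne\mu}c_\nu,\quad
\mathcal H_{\mu\nu}=-2t_ps_\mu s_\nu\ \ (\mu\neq\nu).
\label{eq:H}
\end{equation}
Here $t_s$ is the amplitude per bond. In this normalization the anisotropy $\beta'$ of the band minima is proportional to $t_p+3t_s$, as in Eq.~(9) of Ref.~\cite{Chen}.

Let $D=\sum_\mu c_\mu^2$. For $t_s=t_p=0$ the bands are $\pm2t\sqrt{3-D}$ and two flat bands at zero. The minima lie at $\bm L_i=\frac\pi2\bm\eta_i$, with
\[
\bm\eta_{0,1,2,3}=(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1).
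\]
After the signs of the $s_\mu$ are gauged away, the second-neighbor terms differ from their value at $\bm L_i$ by $O[(|t_s|+|t_p|)D]$. The minima therefore persist for small $t_s,t_p$, and
\begin{equation}
h_{\bm k}\equiv\mathcal H_{\bm k}-\epsilon_L\ge cD,\qquad \epsilon_L=-2t_p-2\sqrt{3t^2+t_p^2}.
\label{eq:coer}
\end{equation}
Throughout, $c$ and $C$ denote positive constants.

Give each orbital an \emph{anchor} $\bm r'$. It is $\bm r$ for the $s$ orbital at $\bm r$, and $\bm r+\bm e_\mu$ for the $p_\mu$ orbital at $\bm r$. The four zero modes of $h$ are the real functions
\begin{equation}
u_i=e^{i\bm L_i\cdot\bm r'}\times
\begin{cases}\cos\Phi&\text{on }s,\\ \sin\Phi/\sqrt3&\text{on }p_\mu,\end{cases}
\qquad \tan\Phi=\frac{t_p+\sqrt{3t^2+t_p^2}}{\sqrt3\,t}.
\label{eq:u}
\end{equation}
Modulo $2$ the anchors fall into four classes, $000$, $011$, $101$ and $110$, labeled $a=0,x,y,z$. The orbitals of one class form a three-dimensional Lieb lattice. The hopping $t$ acts only within each Lieb lattice, and the three $p$ orbitals of a site belong to three different ones. On Lieb lattice $a$ the amplitude of $\sum_i\phi_iu_i$ is proportional to $\pm\chi_a$, where
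\begin{equation}
\chi_0=\tfrac12\sum_i\phi_i,\qquad \chi_\mu=\tfrac12\sum_i\eta_i^\mu\phi_i .
\end{equation}
Reversing the sign of $\chi_0$ turns $\phi_i$ into a third set of orthogonal coordinates, $\zeta_i=\phi_i-\chi_0$.

\section{Interacting Many-Particle Physics}
\label{sec:mp}

\subsection{Classical Ground State}

In normal order, the interaction of Ref.~\cite{Chen} reads
\begin{equation}
H_{\rm I}=\frac{U_s}{2}\sum_{\bm r}s^\dagger s^\dagger ss
+\frac{U_p}{6}\sum_{\bm r}\left[2:\!n_p^2\!:+(\bm p^\dagger\!\cdot\bm p^\dagger)(\bm p\cdot\bm p)\right].
\end{equation}
For $t_s=t_p=0$ the full Hamiltonian is invariant under a sign change of all orbitals in any one Lieb lattice. This exact symmetry exchanges $\bm\phi$ and $\bm\zeta$.

For each of the three coordinate systems $f=\phi,\chi,\zeta$, define
\begin{equation}
Q_f=\sum_a\left(|f_a|^2-\tfrac14|\bm\phi|^2\right)^2,\qquad S=\sum_i\phi_i^2=\sum_a\chi_a^2=\sum_i\zeta_i^2 .
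\end{equation}
The three real bases are mutually unbiased, so their traceless diagonal matrices are mutually orthogonal. The ten-dimensional space of symmetric matrices thus splits into a singlet (the unit matrix) and three triplets. The pair amplitude $\phi_i\phi_j$ has weight $|S|^2/4$ in the singlet and $Q_f+(|\bm\phi|^4-|S|^2)/4$ in triplet $f$. The weights sum to $|\bm\phi|^4$, which gives
\begin{equation}
Q_\phi+Q_\chi+Q_\zeta=\tfrac14|\bm\phi|^4+\tfrac12|S|^2 .
\label{eq:sum}
\end{equation}

The lattice symmetries make the interaction diagonal in these four channels (Appendix~\ref{app:ch}). Call the couplings $g_0,g_\phi,g_\chi,g_\zeta$, and let $g_*=\min_fg_f$. At $n$ bosons per primitive cell the interaction energy per cell is $n^2\mathcal E/2$. By Eq.~(\ref{eq:sum}),
\begin{equation}
\mathcal E(\bm\phi)=\mathcal E_*|\bm\phi|^4+\sum_f(g_f-g_*)Q_f+\kappa|S|^2,\qquad
\mathcal E_*=\tfrac14\Big(g_*+\sum_fg_f\Big),\quad
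\kappa=\tfrac14\Big(g_0+2g_*-\sum_fg_f\Big).
\label{eq:sos}
\end{equation}

At the classical level,
\[
g_0=4U_s\cos^4\Phi+\tfrac{60}{27}U_p\sin^4\Phi,\quad
g_\chi=4U_s\cos^4\Phi+\tfrac{28}{27}U_p\sin^4\Phi,\quad
g_\phi=g_\zeta=\tfrac{16}{27}U_p\sin^4\Phi .
\]
The minimizers with $|\bm\phi|=1$ are therefore exactly the solutions of $Q_\chi=S=0$. The four numbers $\chi_a^2$ then have equal moduli and zero sum, so they form two opposite pairs. Transforming back gives, up to a phase and permutations,
\begin{equation}
\bm\phi=\tfrac1{\sqrt2}(i\cos\theta,\cos\theta,-i\sin\theta,\sin\theta),\qquad
Q_\phi=\tfrac14\cos^22\theta,\quad Q_\zeta=\tfrac14\sin^22\theta .
\label{eq:fam}
\end{equation}
This proves that the family found numerically in Ref.~\cite{Chen} is complete. Its PC points, $\theta=\pi/4,3\pi/4$, are those with $Q_\phi=0$. Its CAFM points, $\theta=0,\pi/2$, are those with $Q_\zeta=0$. The symmetry noted above exchanges them, so no fluctuation effect can split them without second-neighbor hopping.

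\subsection{Quantum Ground State}

Let $V$ be the two-body interaction, $P$ the projector on on-site pairs, and $K_2=h\otimes1+1\otimes h$. The zero-energy $T$ matrix is
\begin{equation}
T=(V^{-1}+\Pi)^{-1},\qquad \Pi=PK_2^{-1}P .
\end{equation}
From now on the couplings in Eq.~(\ref{eq:sos}) are the matrix elements of $T$.

In both the $\phi$ and the $\zeta$ triplet, two bosons meet on a site only as a pair of the type $p_xp_y$. The pair has total momentum $\Gamma=0$ in the first case and $X=(0,0,\pi)$ in the second. Appendix~\ref{app:ch} shows that
\begin{equation}
g_\phi=\frac{\frac89\sin^4\Phi}{\frac{3}{2U_p}+\Pi_\Gamma},\qquad
g_\zeta=\frac{\frac89\sin^4\Phi}{\frac{3}{2U_p}+\Pi_X},
\label{eq:g}
\end{equation}
where
\begin{equation}
\Pi_{\bm K}=\int_0^\infty\!d\tau\,\big\langle G_{xx}(\bm k)G_{yy}(\bm k+\bm K)+G_{xy}(\bm k)G_{xy}(\bm k+\bm K)\big\rangle ,\qquad G(\bm k)=e^{-\tau h_{\bm k}} .
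\label{eq:Pi}
\end{equation}
The brackets denote the average over $\bm k\in[-\pi,\pi]^3$. Along the family (\ref{eq:fam}), $\mathcal E$ varies as $\frac14(g_\phi-g_\zeta)\cos^22\theta$. The selection is thus governed by
\begin{equation}
\Delta=\Pi_\Gamma-\Pi_X ,
\end{equation}
which depends on the band structure alone.

To turn this into a statement about the many-body ground state, divide a large periodic lattice into cubes of even side $\ell$. Each cube has $\Omega=\ell^3/2$ cells, and each orbital belongs to the cube containing its anchor. In a given cube, let $N$ be the particle number and let $b_i$ annihilate the normalized restriction of $u_i$. Put $N_0=\sum_ib_i^\dagger b_i$ and $N_\perp=N-N_0$. Let $\hat Q_f$ and $\hat S$ be $Q_f$ and $S$ with $\phi_i$ replaced by $b_i$, so that each $|f_a|^2$ becomes an occupation number. Define
\begin{equation}
\mathcal M_{\rm PC}=\hat Q_\phi+\hat Q_\chi+\hat S^\dagger\hat S,\qquad
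\mathcal M_{\rm CAFM}=\hat Q_\zeta+\hat Q_\chi+\hat S^\dagger\hat S .
\end{equation}
In a condensate of $N$ bosons, each of these is $O(N)$ if the condensate has the named order and is of order $N^2$ otherwise.

\begin{theorem}
Fix $t>0$, $U_p>0$ and $U_s\ge U_p/20$, and let $t_s,t_p$ be sufficiently small.

(i) In the thermodynamic limit, the ground-state energy per cell is $e(n)=\epsilon_Ln+\frac12\mathcal E_*n^2+o(n^2)$ as $n\to0$.

(ii) Let $\mathcal M=\mathcal M_{\rm PC}$ if $\Delta<0$, and $\mathcal M=\mathcal M_{\rm CAFM}$ if $\Delta>0$. Fix $\nu\ge1$ and choose $\ell$ so that $n\Omega\to\nu$. Then every ground state satisfies
\begin{equation}
\lim_{n\to0}\overline{N_\perp}=0,\qquad
\limsup_{n\to0}\;\overline{\left[\mathcal M+(N-\nu)^2\right]1_{N\le4\nu}+\nu N\,1_{N>4\nu}}\le C\nu .
\label{eq:order}
\end{equation}
The bar is the expectation value averaged over cubes, followed by the upper limit of infinite volume. The constant $C$ does not depend on $\nu$.

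(iii) As $t_s,t_p\to0$,
\begin{equation}
\Delta=\frac{A}{t^3}(t_s-x_-t_p)(t_s-x_+t_p)+o(t_s^2+t_p^2),\qquad
A\approx0.043,\quad x_-\approx-0.66,\quad x_+\approx-0.18 .
\label{eq:window}
\end{equation}
\end{theorem}

Appendix~\ref{app:ch} shows that $g_\chi>g_\phi,g_\zeta$ and $\kappa>0$. Appendix~\ref{app:D} proves (iii), and Appendix~\ref{app:mb} proves (i) and (ii).

Thus, for $x_-<t_s/t_p<x_+$ and weak enough second-neighbor hopping, a region containing many bosons has PC order up to shot noise. The window contains the isotropic ratio $t_s/t_p=-1/3$. Outside it the order is CAFM. The hypothesis on the interaction includes the harmonic estimate of Ref.~\cite{Chen}, which gives $U_s\approx0.74U_p$.

\subsection{Excitations and Thermal Fluctuations}

This subsection uses perturbation theory and the Bogoliubov approximation. It is not part of the theorem.

We first check that the same criterion holds at fixed filling and weak coupling, the regime of Ref.~\cite{Chen}. At second order in the interaction, processes that excite two bosons give the second-order term of $T$. Processes that excite one boson are driven by the Gross-Pitaevskii force. On a $p$ orbital of Lieb lattice $b$, the only part of this force that is not a fixed multiple of $\chi_b$ is proportional to $\chi_a^2\chi_b^*$, where $a$ is the Lieb lattice absent from that site. The force excites states at the $\bm L_i$, where $h$ is diagonal in $b$ and symmetric among the three $p$ orbitals. Its contribution therefore depends only on $\sum_{a\ne b}\chi_a^2=-\chi_b^2$ and $\sum_{a\ne b}|\chi_a|^4$, and is independent of $\theta$. Hence
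\begin{equation}
e_{\rm CAFM}-e_{\rm PC}\simeq-\tfrac4{81}U_p^2n^2\sin^4\Phi\;\Delta .
\label{eq:split}
\end{equation}
As $U\to0$ this dominates the phonon zero-point energy, which scales as $(Un)^{5/2}$.

Next we expand Eq.~(\ref{eq:sos}) about the PC state, writing $\chi_a\to\chi_a(1+\rho_a+i\vartheta_a)$. Two Lieb lattices have real amplitudes and two have imaginary ones. For the normalized difference mode within either pair, the change in $\mathcal E$ is $\frac14[(g_\chi-g_\zeta)\rho^2+(g_\phi-g_\zeta)\vartheta^2]$. These are two of the three gapless modes of Ref.~\cite{Chen}. They are pseudo-Goldstone modes~\cite{Rau}, with the gap
\begin{equation}
\omega_0=\frac n2\sqrt{(g_\chi-g_\zeta)(g_\phi-g_\zeta)} .
\end{equation}
Only the mode of the global phase stays gapless.

Finally we revisit the thermal argument in its original setting, $g_\phi=g_\zeta$, with valley dispersion $\beta k^2+\beta'(k_yk_z,k_zk_x,k_xk_y)\cdot\hat{\bm L}_i$. In the $\chi$ basis, each of the three anisotropic terms exchanges the Lieb lattices in pairs. Only the term that exchanges real with real and imaginary with imaginary enters the phase stiffness. Let its size relative to $\beta k^2$ be $y=\beta'\hat k_x\hat k_y/\sqrt3\beta$. It has the same sign on both pairs in the CAFM state and opposite signs in the PC state.

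The relative phase between the two pairs is massive. The squared velocities of the global mode and the two difference modes are then
\begin{equation}
\text{CAFM: } v_1^2(1+y),\ v_2^2(1-y),\ v_2^2(1-y);\qquad
\text{PC: } v_1^2,\ v_2^2(1-y),\ v_2^2(1+y),
\end{equation}
where $v_1,v_2$ are the velocities at $\beta'=0$. Sorting the PC branches by size does give one slow branch, as reported in Ref.~\cite{Chen}. The free energy density, however, is $-\frac{\pi^2}{90}T^4\sum\langle v^{-3}\rangle_{\hat{\bm k}}$, and the angular averages of $(1\pm y)^{-3/2}$ both equal $(1-\beta'^2/12\beta^2)^{-1/2}$. The difference modes cancel between the two states, leaving
\begin{equation}
F_{\rm CAFM}-F_{\rm PC}=-\frac{\pi^2T^4}{90v_1^3}\left[\Big(1-\frac{\beta'^2}{12\beta^2}\Big)^{-1/2}-1\right]\le0 .
\end{equation}
Thermal phonons therefore favor the CAFM state.

\section{Summary and Discussion}
\label{sec:sum}

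Quantum fluctuations select the PC state in the FCC orbital superfluid at zero temperature, provided the ratio of the second-neighbor hoppings lies in the window of Eq.~(\ref{eq:window}). The window does not depend on the interaction strength. A simulator should keep the valleys nearly isotropic, since strong anisotropy favors the collinear state both in energy and in phonon entropy. In a time-of-flight image, a PC domain shows four equally populated valleys and a CAFM domain shows two.

The result has three limits. Equation~(\ref{eq:order}) establishes order over arbitrarily many interparticle spacings as $n\to0$, but not long-range order at fixed density. The endpoints $x_\pm$ are leading-order values for the model (\ref{eq:H}); a small $\pi$ bonding leaves the criterion $\Delta<0$ intact but moves them. The splitting is also small, with $\Delta\approx-0.0025\,t_p^2/t^3$ at the center of the window, so observing it would require very low temperatures.

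\appendix

\section{The Four Scattering Channels}
\label{app:ch}

The operator $V$ equals $U_s$ on an even site. On an odd site it equals $\frac23U_p+\frac13U_p\sum_{\mu\nu}|\mu\mu\rangle\langle\nu\nu|$. The table lists one normalized pair wave from each channel and its on-site components, computed from Eq.~(\ref{eq:u}). We abbreviate $u_i\otimes u_j$ by $ij$ and set $\varsigma=\frac23\sin^2\Phi$.
\[
\begin{array}{c|c|c|c|c}
\text{channel}&\text{pair wave}&\text{Bloch factor}&\text{even site}&\text{odd site}\\ \hline
0&\frac12(00+11+22+33)&1&2\cos^2\Phi&\varsigma(xx+yy+zz)\\
\chi&\frac12(03+30+12+21)&(-1)^z&2\cos^2\Phi&\varsigma(xx+yy-zz)\\
\phi&\frac12(00-11-22+33)&1&0&\varsigma(xy+yx)\\
\zeta&\frac12(03+30-12-21)&(-1)^z&0&\varsigma(xy+yx)
\end{array}
\]
The other triplet members follow by cubic rotations. The ten waves are distinguished by total momentum and by parity under the coordinate mirrors through an odd site. Hence $V$ and $T$ are diagonal in them, and the classical couplings follow from the table.

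At $\Gamma$ and at $X$, the state $(xy+yx)/\sqrt2$ is the only on-site pair that is odd under both $x\to-x$ and $y\to-y$. It is therefore an eigenvector of $V$ and of $\Pi$. Writing $K_2^{-1}=\int_0^\infty e^{-\tau h}\otimes e^{-\tau h}d\tau$ gives Eqs.~(\ref{eq:g}) and (\ref{eq:Pi}).

By Eq.~(\ref{eq:coer}), the momentum integrand of $\Pi$ is bounded by the integrable function $C/D$. So $\Pi$ is bounded, and it is continuous in the total momentum and in $t_s,t_p$. To obtain $g_\chi>g_\phi,g_\zeta$ and $\kappa>0$ for small $t_s,t_p$, it thus suffices to prove $g_0>g_\chi>g_\phi=g_\zeta$ at $t_s=t_p=0$. The equality follows from the Lieb-lattice symmetry. For the inequalities we set $2t=1$.

\emph{Proof of $g_0>g_\chi$.} Since $K_2$ preserves the Lieb lattices, the sign $(-1)^{z'}$ of the $\chi$ channel can be gauged out of $\Pi$. In the basis $(ss,xx,yy,zz)$, both channels then have the same wave and the same propagator,
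\[
\psi=(1,\tfrac13,\tfrac13,\tfrac13),\qquad \Pi^0_{\alpha\beta}=\int_0^\infty d\tau\,\langle|G_{\alpha\beta}|^2\rangle .
\]
They differ only in $V=V_0+\frac13U_p\eta\eta^{\rm T}$. Here $V_0={\rm diag}(U_s,\frac23U_p,\frac23U_p,\frac23U_p)$, and $\eta=(0,1,1,\pm1)$ with the upper sign for channel $0$. With $T_0=(V_0^{-1}+\Pi^0)^{-1}$, the rank-one inversion formula gives
\[
g=\psi^{\rm T}T_0\psi+\frac{(\eta^{\rm T}T_0\psi)^2}{\frac{10}3U_p-\eta^{\rm T}T_0\eta},\qquad 0\le\eta^{\rm T}T_0\eta\le2U_p .
\]
The three $p$ components of $T_0\psi$ have a common value $m$. The last term is at least $2.7m^2/U_p$ for $g_0$ and at most $0.75m^2/U_p$ for $g_\chi$.

It remains to exclude $m=0$. In that case the equation $\psi=(V_0^{-1}+\Pi^0)T_0\psi$ would give $3\Pi^0_{xs}=U_s^{-1}+\Pi^0_{ss}$. But $3\Pi^0_{xs}$ and $\Pi^0_{ss}$ are the integrals of $e^{-2\sqrt3\tau}\sinh^2|\bm s|\tau$ and $e^{-2\sqrt3\tau}\cosh^2|\bm s|\tau$, so the first is smaller.

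\emph{Proof of $g_\chi>g_\phi$.} We have
\[
\sum_{\alpha\beta}\Pi^0_{\alpha\beta}=\tfrac12\langle{\rm Tr}\,h^{-1}\rangle=\tfrac1{\sqrt3}+\sqrt3\,\langle D^{-1}\rangle<2.4,
\]
since $\langle D^{-1}\rangle\approx1.011$ by Watson's integral. The Cauchy-Schwarz inequality with the vector $(1,1,1,1)$ gives the first bound below. The inequality $G_{\mu\mu}\ge e^{-\sqrt3\tau}$ gives $\Pi_\Gamma\ge1/(2\sqrt3)$, and hence the second:
\[
g_\chi\ge\psi^{\rm T}T_0\psi\ge\frac4{U_s^{-1}+\frac92U_p^{-1}+2.4},\qquad
g_\phi\le\frac4{27U_p^{-1}+3\sqrt3}.
\]
Thus $g_\chi>g_\phi$ whenever $U_s\ge U_p/20$.

\section{Evaluation of $\Delta$}
\label{app:D}

Set $2t=1$, $a=4t_s$ and $v=2t_p$. Equation~(\ref{eq:Pi}) gives
\begin{equation}
\Delta=\tfrac12\int_0^\infty d\tau\,\langle d_{xx}d_{yy}+d_{xy}^2\rangle,\qquad d=G(\bm k)-G(\bm k+X).
\end{equation}
In the $xy$ block, the shift by $X$ amounts to $c_z\to-c_z$. This subtracts from $h$ twice the matrix
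\[
c_yc_z\,{\rm diag}(a,0,v,v)+c_zc_x\,{\rm diag}(a,v,0,v).
\]
Let $\epsilon=|a|+|v|$. By Eq.~(\ref{eq:coer}) and the resolvent identity, the Fourier transform of $d/\epsilon$ in $\tau$ is bounded by $CD/(D+|\omega|)^2$. The square of this bound is integrable in $(\bm k,\omega)$. By dominated convergence we may replace $d$ by its first-order term, with an error $o(\epsilon^2)$ in $\Delta$.

The cross terms between the two perturbations are odd in $c_x$ and average to zero. The two direct terms are equal. Hence
\[
\Delta=4\int d\tau\,\langle G'_{xx}G'_{yy}+G'^2_{xy}\rangle+o(\epsilon^2),
\]
where $G'$ is the first-order response to $c_yc_z\,{\rm diag}(a,0,v,v)$.

Let $z$ be the Laplace variable, $\gamma=z+\sqrt3$ and $r=1/(\gamma^2-s^2)$, with $s^2=3-D$. After a factor $i$ is absorbed into the $p$ orbitals, the unperturbed resolvent has entries $rs_\mu$ between $s$ and $p_\mu$, and $(\delta_{\mu\nu}+rs_\mu s_\nu)/\gamma$ between $p_\mu$ and $p_\nu$. Let $F_0,\dots,F_3$ be the functions of $\tau$ with Laplace transforms $\gamma^{-2}$, $r\gamma^{-2}$, $r^2\gamma^{-2}$ and $r^2$. Then
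\[
(G'_{xx},G'_{yy},G'_{xy})=-c_yc_z\left(s_x^2Y,\ \ vF_0+s_y^2(Y+2vF_1),\ \ s_xs_y(Y+vF_1)\right),
\]
with $Y=aF_3+v(s_y^2+s_z^2)F_2$. Since $F_3=F_1+s^2F_2$, we can also write
\[
Y=bF_3+v(\delta F_2-\tfrac23F_1),\qquad b=a+\tfrac23v,\quad \delta=c_x^2-\tfrac13D .
\]
Define $w_1=s_x^2c_y^2c_z^2$, $w_2=s_y^2w_1$ and $I_{ij}=(4\sqrt3)^{-1}\int_0^\infty F_iF_j\,d\tau$. We obtain
\begin{equation}
\Delta=16\sqrt3\,(A_2b^2+A_1bv+A_0v^2)+o(\epsilon^2),
\label{eq:quad}
\end{equation}
where
\begin{align*}
A_2&=2\langle w_2I_{33}\rangle,\qquad
A_1=\langle w_1I_{03}\rangle+4\langle w_2(\tfrac13I_{13}+\delta I_{23})\rangle,\\
A_0&=\langle w_1(\delta I_{02}-\tfrac23I_{01})\rangle+\langle w_2(-\tfrac79I_{11}+\tfrac43\delta I_{12}+2\delta^2I_{22})\rangle .
\end{align*}

\emph{Time integrals.} For two functions with transforms $1/(\gamma^2-\lambda)$ and $1/(\gamma^2-\lambda')$, the normalized integral of the product is $[(12-\lambda-\lambda')^2-4\lambda\lambda']^{-1}$. Divided differences and derivatives in $\lambda,\lambda'$ give, with $E=9+D$,
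\begin{align*}
I_{01}&=\tfrac1{12E^2}+\tfrac1{144E},\qquad I_{02}=\tfrac1{6E^3}+\tfrac1{144E^2},\qquad I_{03}=\tfrac2{E^3},\qquad I_{33}=\tfrac1{96D^3}+\tfrac1{1152D^2},\\
I_{11}&=\tfrac1{432D}-\tfrac1{72E^2}-\tfrac1{432E},\qquad I_{12}=\tfrac1{864D^2}-\tfrac1{72E^3}-\tfrac1{864E^2},\\
I_{13}&=\tfrac1{288D^2}+\tfrac1{864D}-\tfrac1{6E^3}-\tfrac1{72E^2}-\tfrac1{864E},\\
I_{23}&=\tfrac1{288D^3}+\tfrac1{3456D^2}-\tfrac1{3456D}+\tfrac1{72E^3}+\tfrac1{432E^2}+\tfrac1{3456E},\\
I_{22}&=\tfrac1{864D^3}+\tfrac1{10368D^2}-\tfrac1{15552D}+\tfrac1{432E^3}+\tfrac5{10368E^2}+\tfrac1{15552E}.
\end{align*}

\emph{Terms singular in $D$.} Put $c_\mu^2=(1-\cos\theta_\mu)/2$. The simple cubic Green functions $W_{lmn}=\langle\cos l\theta_x\cos m\theta_y\cos n\theta_z/2D\rangle$ are known in closed form~\cite{GB}. Their values are
\begin{align*}
&W_{000}=0.505462,\quad W_{100}=0.172129,\quad W_{110}=0.110383,\quad W_{111}=0.087157,\quad W_{200}=0.085779,\\
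&W_{210}=0.071863,\quad W_{211}=0.063931,\quad W_{220}=0.056111,\quad W_{221}=0.052318,\quad W_{222}=0.045303 .
\end{align*}
We need $M_{jk}=\langle w_2c_x^{2j}D^{-k}\rangle$. Integration by parts gives $\langle s_\mu^2c_\mu^2f'(D)\rangle=-\frac12\langle\cos\theta_\mu f(D)\rangle$, also in the presence of factors independent of $k_\mu$. With $P_n=W_{00n}-2W_{20n}+W_{22n}$, this yields
\begin{align*}
M_{01}&=\tfrac1{16}(W_{000}-W_{110}-W_{200}+W_{211})=0.023327,\\
M_{02}&=\tfrac14(W_{100}-W_{111})=0.021243,\qquad M_{03}=\tfrac18(W_{000}-2W_{110})=0.035587,\\
M_{11}&=\tfrac1{64}(P_0-P_1)=0.004833,\qquad M_{13}=\tfrac18(W_{110}-W_{111})=0.002903,\\
M_{12}&=\tfrac1{16}(W_{100}-W_{110}-W_{210}+W_{211})=0.003363,\\
M_{21}&=\tfrac1{256}-\tfrac1{512}(3P_0-4P_1+P_2)=0.002215,\\
M_{22}&=\tfrac12M_{11}-\tfrac1{128}(3W_{100}-4W_{110}-2W_{210}+4W_{211}-W_{221})=0.001365,\\
M_{23}&=\tfrac12M_{12}-\tfrac1{64}(3W_{110}-4W_{111}+W_{211})=0.000956 .
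\end{align*}
For $M_{2k}$ we replaced one factor $c_x^2$ by $(D-c_z^2)/2$, using the symmetry $x\leftrightarrow y$. For $M_{03}$, one integration by parts leaves $\frac14(J_{100}-J_{111})$, where $J_{lmn}=\langle(\cos l\theta_x\cos m\theta_y\cos n\theta_z-1)/4D^2\rangle$. Inserting $1=(3-\sum_\mu\cos\theta_\mu)/2D$ into $W_{000}$, $W_{100}$ and $W_{110}$ gives in turn
\[
J_{100}=-\tfrac13W_{000},\qquad J_{110}=-\tfrac12W_{000},\qquad J_{111}=W_{110}-\tfrac56W_{000}.
\]

\emph{Terms in $E$.} The weights $w_1$ and $w_2$ have mass $\frac18$ and $\frac1{32}$. Under either weight the $c_\mu^2$ are independent beta variables of variance $\frac1{16}$. Their means are $(\frac14,\frac34,\frac34)$ and $(\frac14,\frac12,\frac34)$, respectively. The variable $E$ stays within $\frac74$ of its mean, which is $\frac{43}4$ or $\frac{21}2$. Its inverse powers can therefore be expanded about the mean, and the terms beyond second order in the fluctuations change these averages by less than one percent.

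Collecting terms, in units of $10^{-5}$,
\begin{align*}
&\langle w_1I_{01}\rangle=17.1, &&\langle w_1\delta I_{02}\rangle=-0.81, &&\langle w_1I_{03}\rangle=20.3,\\
&\langle w_2I_{11}\rangle=4.31, &&\langle w_2\delta I_{12}\rangle=-0.49, &&\langle w_2I_{13}\rangle=8.88,\\
&\langle w_2\delta^2I_{22}\rangle=0.16, &&\langle w_2\delta I_{23}\rangle=-1.46, &&\langle w_2I_{33}\rangle=38.9 .
\end{align*}
Thus $(A_2,A_1,A_0)\approx(77.8,\,26.3,\,-15.9)\times10^{-5}$. The roots of the quadratic form in Eq.~(\ref{eq:quad}) are $b/v\approx-0.652$ and $0.314$. Since $b/v=2(t_s/t_p+\frac13)$, this is Eq.~(\ref{eq:window}) with $A=32\sqrt3A_2$.

\section{Ground State of the Dilute Gas}
\label{app:mb}

We use a quasi-free trial state~\cite{ESY}, a division into cubes~\cite{LY}, and the completion of squares of Refs.~\cite{BFS,NNRT}.

Let $x,y$ label orbitals, and write $H-\epsilon_LN_{\rm tot}=K+H_{\rm I}$ with $K=\sum h(x,y)a_x^\dagger a_y$. For a symmetric two-body function $F$, put $A^\dagger(F)=2^{-1/2}\sum F(x,y)a_x^\dagger a_y^\dagger$. Let $\Psi_m$, $m=1,\dots,10$, be the pair waves of Appendix~\ref{app:ch}, with couplings $g_m$.

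We approximate $K_2^{-1}$ by a finite-range operator. Fix $\Lambda\ge\|K_2\|$ and an integer $R$, and define
\[
\rho(\lambda)=\left[\frac{\sin R\alpha}{R\sin\alpha}\right]^2,\qquad \lambda=\Lambda\sin^2\alpha,\qquad \tilde\rho(\lambda)=\frac{1-\rho(\lambda)}\lambda .
\]
Both functions are polynomials in $\lambda$ of degree less than $R$. They satisfy $\rho(0)=1$ and $0\le\rho\le\min(1,\Lambda/R^2\lambda)$. By Eq.~(\ref{eq:coer}),
\begin{equation}
\|\rho(K_2)P\|^2\le\big\langle\min(1,C/R^2D)^2\big\rangle\le CR^{-3}.
\label{eq:rho}
\end{equation}

\subsection{Upper bound}

Let $u=\sum_i\phi_iu_i$ minimize $\mathcal E$. Put $\Psi=u\otimes u$ and $W=-\tilde\rho(K_2)TP\Psi$. Take the squeezed vacuum $\exp[\frac n2\sum Wa^\dagger a^\dagger-{\rm h.c.}]|0\rangle$ and displace it by $\sqrt n\,u$. This state has density $n+O(n^2)$. By Wick's theorem, its expectation of $K+H_{\rm I}$ per cell is
\[
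\tfrac12n^2\left[\langle W,K_2W\rangle+\langle\Psi+W,V(\Psi+W)\rangle\right]+O(n^3),
\]
with inner products taken per cell. As $R\to\infty$, we have $P(\Psi+W)\to V^{-1}TP\Psi$ and $\langle W,K_2W\rangle\to\langle TP\Psi,\Pi TP\Psi\rangle$. The bracket therefore tends to $\mathcal E_*$. The equivalence of ensembles~\cite{Ruelle} gives
\begin{equation}
e(n)\le\epsilon_Ln+\tfrac12\mathcal E_*n^2+o(n^2).
\label{eq:ub}
\end{equation}

\subsection{Lower bound}

Fix $\nu\ge1$ and a small $\varepsilon>0$. Let $\ell\to\infty$ with $R=\lfloor\ell^{3/4}\rfloor$. The $o(1)$ terms below may depend on $\nu$ and $\varepsilon$, but $c$ and $C$ do not. All bounds are uniform in the volume.

\emph{Step 1: gap in each cube.} Consider the quadratic form
\[
\sum_{\bm r,\mu,\pm}\Big|f_\mu(\bm r)\mp\tfrac{\tan\Phi}{\sqrt3}f_s(\bm r\pm\bm e_\mu)\Big|^2 .
\]
Its symbol is nonnegative and vanishes on the zero modes of $h$. Since the band minima are simple and quadratic, it is bounded by $Ch$. After a change of signs and scales, it is the graph Laplacian of the four Lieb lattices. Dropping the bonds between cubes and using the Poincar\'e inequality gives
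\begin{equation}
K\ge c\,\ell^{-2}\sum_{\rm cubes}N_\perp .
\label{eq:gap}
\end{equation}

\emph{Step 2: sources.} In each cube, let $\hat\Psi_m$ be the restriction of $\Psi_m/\Omega$. These ten functions are orthonormal. With $J_m=A(\hat\Psi_m)$,
\[
\hat H\equiv\sum_mg_mJ_m^\dagger J_m=\tfrac12:\!\mathcal E(b)\!:.
\]
Let $\sigma_m$ be the on-site pair function $TP\Psi_m/\Omega$, restricted to the sites farther than $3R$ from the faces of the cube. Put $w_m=-\tilde\rho(K_2)\sigma_m$. Because $R/\ell\to0$ and $\Pi$ is continuous in the total momentum,
\begin{equation}
\langle\hat\Psi_{m'},\sigma_m\rangle=\frac{g_m\delta_{mm'}+o(1)}\Omega,\qquad
\langle\sigma_{m'},(V^{-1}+\Pi)\sigma_m\rangle=\frac{g_m\delta_{mm'}+o(1)}\Omega .
\label{eq:src}
\end{equation}

\emph{Step 3: completing squares.} In each cube let $\xi=\min(1,4\nu/N)$, and define
\[
Z_x=\sqrt2\sum_{\rm cubes}\sum_{m,y}w_m(x,y)\,a_y^\dagger J_m\,\xi .
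\]
Positivity of $h$ gives
\[
(1-\varepsilon)K\ge\sum_{x,y}h(x,y)\left[a_x^\dagger Z_y+Z_x^\dagger a_y-(1-\varepsilon)^{-1}Z_x^\dagger Z_y\right].
\]
The right side is a sum over cubes, since $h$ does not connect the supports of $w_m$ in different cubes. Positivity of $V$ similarly gives
\[
H_{\rm I}\ge\sum_{\rm cubes}\Big\{\xi\sum_m[A^\dagger(\sigma_m)J_m+{\rm h.c.}]-\xi^2\sum_{mm'}\langle\sigma_m,V^{-1}\sigma_{m'}\rangle J_m^\dagger J_{m'}\Big\}.
\]
We add these inequalities and normal-order the $a_y$ in $Z^\dagger Z$. We also use $K_2w_m=-[1-\rho(K_2)]\sigma_m$ and the matrix inequality $\langle w,K_2w\rangle\le\langle\sigma,\Pi\sigma\rangle$. The result is that $(1-\varepsilon)K+H_{\rm I}$ is at least the sum over cubes of
\begin{equation}
\xi\sum_m\big[A^\dagger\big(\rho(K_2)\sigma_m\big)J_m+{\rm h.c.}\big]
-\frac{\xi^2}{1-\varepsilon}\sum_{mm'}\langle\sigma_m,(V^{-1}+\Pi)\sigma_{m'}\rangle J_m^\dagger J_{m'}
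-C\xi^2N^3\max_m\|h^{1/2}w_m\|^2 .
\label{eq:sq}
\end{equation}
The last term bounds the three-body remainder, and its norm is the operator norm of the kernel.

\emph{Step 4: errors.} Split the second variable of $w_m$ into blocks of side $R$. Each piece is generated by $O(R^3)$ sources of size $O(1/\Omega)$. After multiplication by $h^{1/2}$, its squared Hilbert-Schmidt norm is at most $C\|\Pi\|R^3\Omega^{-2}$. Each piece overlaps a bounded number of others, so $\|h^{1/2}w_m\|^2\le CR^3\Omega^{-2}$. Since $\xi N\le4\nu$, the last term of Eq.~(\ref{eq:sq}) is $o(1)N/\Omega$.

Next, $K_2\Psi_m=0$ implies $\langle\hat\Psi_{m'},\rho(K_2)\sigma_m\rangle=\langle\hat\Psi_{m'},\sigma_m\rangle$. Let $F_m$ be the part of $\rho(K_2)\sigma_m$ orthogonal to all $\hat\Psi_{m'}$. Then $A^\dagger(F_m)A(F_m)\le\|F_m\|^2NN_\perp$, and Eq.~(\ref{eq:rho}) gives $\|F_m\|^2\le CR^{-3}/\Omega$. For any $c'>0$, the Cauchy-Schwarz inequality bounds the contribution of the $F_m$ in modulus by
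\[
c'\varepsilon\ell^{-2}N_\perp+\frac{C\nu^2\ell^2}{c'\varepsilon R^3}\,\frac N\Omega .
\]
For small $c'$, the first term is absorbed by half of the reserved energy $\varepsilon K$, through Eq.~(\ref{eq:gap}). The second is $o(1)N/\Omega$. Using Eq.~(\ref{eq:src}) and $2\xi-\xi^2\ge\xi$, we arrive at
\begin{equation}
K+H_{\rm I}\ge\frac1\Omega\sum_{\rm cubes}\left[\xi\hat H-C\varepsilon\xi N^2+c\varepsilon\ell N_\perp-o(1)N\right].
\label{eq:lb}
\end{equation}

\emph{Step 5: conclusion.} Normal ordering gives $:\!Q_f\!:\,=\hat Q_f-\frac34N_0$. Equation~(\ref{eq:sos}) and Appendix~\ref{app:ch} then imply
\[
2\hat H\ge\mathcal E_*N_0^2+c\mathcal M-CN_0 .
\]
By Eq.~(\ref{eq:g}), $\mathcal M=\mathcal M_{\rm PC}$ for $\Delta<0$ and $\mathcal M=\mathcal M_{\rm CAFM}$ for $\Delta>0$. For $\Delta=0$ we omit this term.

We have $\xi N_0^2\ge\xi N^2-8\nu N_\perp$, and the gap term absorbs the difference. Moreover,
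\[
\xi N^2\ge2\nu N-\nu^2+\mathcal Y,\qquad \mathcal Y=(N-\nu)^21_{N\le4\nu}+\nu N\,1_{N>4\nu}.
\]
Averaging Eq.~(\ref{eq:lb}) in a ground state, where $\overline N=n\Omega\to\nu$, gives
\[
\frac{e(n)-\epsilon_Ln}{n^2/2}\ge\mathcal E_*-C\varepsilon-\frac C\nu-o(1)+\frac c{\nu^2}\,\overline{\xi\mathcal M+\mathcal Y+\varepsilon\ell N_\perp}\,.
\]
Letting $n\to0$, then $\varepsilon\to0$, then $\nu\to\infty$, and comparing with Eq.~(\ref{eq:ub}), proves (i). At fixed $\nu$ and $\varepsilon$ the same comparison gives $\overline{N_\perp}=O(1/\ell)$ and
\[
\limsup_{n\to0}\overline{\xi\mathcal M+\mathcal Y}\le C(\nu+\varepsilon\nu^2).
\]
Letting $\varepsilon\to0$ proves (ii).

\end{document}
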